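\documentclass{article}
\usepackage{latexsym}
\begin{document}
\title{Approximation of Minimal Nondeterministic Automata over a One-Letter Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 2020 Mathematics Subject Classification: Primary: 68Q45; Secondary: 68Q17, 15A80

\noindent Key words and phrases: unary automaton, state minimization, hardness of approximation, covering congruences, tropical realization

\begin{abstract}
Given a deterministic automaton with $N$ states over one letter, we ask for a smallest equivalent nondeterministic automaton. We show that unless P${}={}$NP its size cannot be approximated in polynomial time within a factor $N^{1/2-\epsilon}$, for any $\epsilon>0$. Gruber and Holzer achieved $O(\sqrt N)$, so the best exponent is exactly $1/2$. We also prove that for some $\delta>0$ approximation within $N^\delta$ is $\Sigma_2^p$-hard. Both results hold for cofinite languages. The first extends to regular expressions, and to minimal realizations of $(0,1)$-sequences over the tropical semiring.
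\end{abstract}

\section{Introduction}

A language over a one-letter alphabet, or unary language, is a set of nonnegative integers, the lengths of its words. Equivalently it is a power series in one variable over the Boolean semiring. A deterministic automaton for it is a path followed by a cycle, and amounts to a list of the coefficients. A nondeterministic automaton can be much smaller, and the problem is to find a smallest one from the list.

Over general alphabets this problem is PSPACE-complete \cite{JR}. The unary case was taken up by Jiang, McDowell and Ravikumar \cite{JMR} in 1991. For deterministic automata consisting of one cycle they proved that it is in NP, and not in P unless NP${}\subseteq{}$DTIME$(n^{O(\log n)})$; see also \cite{MU}. For such cyclic inputs, with $N$ states, Gramlich \cite{Gr} found an approximation within a factor $O(\log N)$. For arbitrary unary deterministic inputs Gruber and Holzer \cite{GH} noted the upper bound $\Sigma_2^p$ and obtained the factor $O(\sqrt N)$. Whether that factor can be substantially improved has remained open. We know of no published lower bound on it, nor of a published proof that the exact problem is hard for NP or coNP under polynomial time reductions. The present paper answers these questions.

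The closest hardness results are those of Gramlich and Schnitger \cite{GS} and of \cite{GH}, where the input is itself a nondeterministic automaton. They rest on the coding of truth assignments by residues due to Stockmeyer and Meyer \cite{SM}, which we also use. The languages produced by that coding can have exponential period, so they cannot be supplied as deterministic automata.

We get around this by an idea of Kim and Roush \cite{KR}. To prove that factoring tropical and Boolean polynomials is NP-complete, they write a satisfiability problem into the exponents. The exponents are chosen so that the only additive relations among them are the intended ones (their Lemma 6), and two coordinates are stored in one exponent without carries (their Theorem 9). Any factorization must then respect the intended structure. A related method was used for sumsets in \cite{AFSW}. Here the unknown is an automaton, and the relation to be controlled is $x+z=2y$, which arises when a cycle is omitted or repeated. We arrange that all such relations among the small members of the language are intended ones. This forces a small automaton to obey congruences even on words of exponential length.

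Our main result is Theorem 7: it is coNP-hard to tell whether $N^{1/2+\epsilon}$ states suffice or $N^{1-\epsilon}$ are needed. Theorem 12 shows that a polynomial factor remains out of reach with an NP oracle, unless the polynomial hierarchy collapses. We then pass to regular expressions and tropical realizations.

\section{Unary automata and sums of sets}

An automaton will be a digraph with a set of initial states and a set of final states. A run is a walk from an initial state to a final state, and the automaton accepts the set of lengths of its runs. A cycle always means a simple cycle, so a cycle of length $c$ has $c$ states. Write $\nu(L)$ for the least number of states in an automaton accepting $L$. Disjoint union gives $\nu(L\cup L')\le\nu(L)+\nu(L')$. Requiring a single initial state changes $\nu$ by at most $1$, which affects none of our theorems.

For a set $G$ of positive integers let $\langle G\rangle$ be the set of finite sums of its members, with repetitions allowed and including $0$. The first two propositions are familiar.

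\medskip
Proposition 1. If $B$ and $G$ are finite, then $\nu(B+\langle G\rangle)\le\max(B\cup G)+1$.

Proof. Take states $0,\ldots,\max(B\cup G)$, arcs from each state to the next, and an arc from $g-1$ to $0$ for each $g\in G$. Make $0$ initial and the members of $B$ final. $\Box$

\medskip
Proposition 2. If $d$ divides $g$, then $\langle g,g+d\rangle$ contains every multiple of $d$ which is at least $g^2$.

Proof. Let $g=dn$ and $dy\ge g^2$. Write $y=un+v$ with $0\le v<n$. Then $u\ge n$, and $y=(u-v)n+v(n+1)$. $\Box$

\medskip
Example. The set $\langle n,n+1\rangle$ is accepted with about $n$ states. It contains all large integers, but misses $n^2-n-1$. Its members well below $n^2$ have small remainders modulo $n$. Thus a small automaton can fill a congruence class eventually, while staying in a narrow band for a quadratic length of time. The role of this phenomenon for unary automata goes back to Chrobak \cite{Ch}.

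\medskip
The next result carries information from short runs to all runs.

\medskip
Proposition 3. Let $L$ be accepted by an automaton with $K$ states. Suppose the members of $L$ up to $3K$ are colored so that

(a) any three in arithmetic progression have the same color;

(b) those of color $i$ lie in a congruence class $r_i\bmod d_i$.

\noindent Then every member of $L$ lies in one of the classes $r_i\bmod d_i$.

Proof. Suppose a run has length $y\le2K$, with $y$ of color $i$, and that it traverses a cycle of length $c$ in consecutive steps. Omitting or repeating the cycle shows that $y-c,y,y+c\in L$, and these are at most $3K$. So $y-c$ has color $i$ by (a), and $d_i$ divides $c$ by (b).

Now take any run $q_0,\ldots,q_x$. Let $U_t$ be the simple path from $q_0$ to $q_t$ obtained by reading the run forwards and deleting each cycle as soon as it closes. Let $V_t$ be the simple path from $q_t$ to $q_x$ obtained in the same way by reading backwards from $q_x$. Write $u_t,v_t$ for their lengths.

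For $t<x$, the path $U_t$, the arc $q_tq_{t+1}$ and the path $V_{t+1}$ together form a run of length less than $2K$. Each of the runs $U_tV_t$ and $U_{t+1}V_{t+1}$ is obtained from this one by deleting at most one cycle. By the first paragraph, all the numbers $u_t+v_t$ therefore have the same color $i$, and
$$u_{t+1}\equiv u_t+1\pmod{d_i}.$$
Since $u_0=0$ we get $x\equiv u_x\pmod{d_i}$. Since $v_x=0$, the number $u_x$ has color $i$. Hence $x\equiv r_i\pmod{d_i}$. $\Box$

\section{Hardness of approximation}

We first state the upper bound to be matched.

\medskip
Theorem (Gruber and Holzer \cite{GH}). Given a unary deterministic automaton with $N$ states accepting $L$, one can approximate $\nu(L)$ in polynomial time within a factor $O(\sqrt N)$.

\medskip
Lemma 4 (after \cite{SM}). From a formula in $n$ variables in 3-conjunctive normal form, we can construct in polynomial time classes $r_i\bmod d_i$, $1\le i\le m$, which cover the integers if and only if the formula is unsatisfiable. Both $m$ and the $d_i$ are $O(n^4)$.

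Proof. Assign the first $n$ primes to the variables. An integer whose residues modulo these primes are all $0$ or $1$ represents a truth assignment, and every assignment is so represented. List every class other than $0$ and $1$ modulo each prime. Discard repeated clauses and clauses containing complementary literals. For each remaining clause list the class, modulo the product of its primes, on which all its literals are false. The uncovered integers are those representing satisfying assignments. $\Box$

\medskip
Fix an integer $s\ge2$ which is at least $m$ and every $d_i$. The following is the standard progression-free set of Erd\H{o}s and Tur\'an \cite{ET}.

\medskip
Lemma 5. There are easily computed integers $0\le\sigma_1,\ldots,\sigma_m<s^2$ such that $\sigma_i+\sigma_j=2\sigma_l$ only when $i=j=l$.

Proof. Let $\sigma_i$ be the binary expansion of $i-1$ read in base $3$. Then $\sigma_i\le(i-1)^2$. There are no carries in $\sigma_i+\sigma_j$, and every digit of $2\sigma_l$ is $0$ or $2$. So equality forces the digits of all three numbers to agree. $\Box$

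\medskip
Let $h$ be a positive integer, to be chosen later, and put
$$w=3sh,\qquad k=4s^2w=12s^3h,\qquad T=5k^2.$$
For each $i$ choose integers $b_i\equiv r_i$ and $g_i\equiv0$ modulo $d_i$ with
$$2\sigma_iw\le b_i<2\sigma_iw+s,\qquad k\le g_i<k+s.$$
Define
$$A_i=b_i+\langle g_i,g_i+d_i\rangle,\qquad L=A_1\cup\cdots\cup A_m\cup\{T,T+1,\ldots\}.$$
Each $A_i$ lies in the class $r_i\bmod d_i$. Whether or not the classes cover the integers, $L$ has a deterministic automaton with $N=T+1$ states, namely a path ending in a loop. We can construct it in time polynomial in $s$ and $h$.

\medskip
Lemma 6. If the classes $r_i\bmod d_i$ cover the integers, then $\nu(L)\le2sk$. If they do not, then $\nu(L)>hk/3$.

Proof. We have $b_i<k$ and $g_i+d_i<2k$. By Proposition 2, $A_i$ contains every member of its class which is at least $T$. So if the classes cover the integers, $L$ is the union of the $A_i$, and Proposition 1 gives $\nu(L)\le2sk$.

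Suppose that $\nu(L)\le hk/3$. Since $hk<T$, every $x\in L$ with $x\le hk$ belongs to some $A_i$. Choose such an $i$ as its color. Then $x$ is $b_i$ plus a sum of $\ell\le h$ generators, each exceeding $k$ by less than $2s$. Therefore
$$x=\ell k+2w\sigma_i+e,\qquad 0\le e<s+2sh\le w.$$
Let $z\le hk$ be another member of $L$, or the same one, with color $j$ and corresponding numbers $\ell',e'$. Then
$$x+z=(\ell+\ell')k+2w(\sigma_i+\sigma_j)+(e+e').$$
Here $e+e'<2w$, $\sigma_i+\sigma_j<2s^2$ and $k=2w\cdot2s^2$. There are thus no carries, and $x+z$ determines $\sigma_i+\sigma_j$. If $x+z=2y$, where $y\in L$ has color $l$, it follows that $\sigma_i+\sigma_j=2\sigma_l$. By Lemma 5 the three colors agree.

The hypotheses of Proposition 3 hold, so the classes cover $L$. Their union is periodic and $L$ contains all large integers, so they cover all integers. $\Box$

\medskip
Theorem 7. Fix $0<\epsilon<1/4$. Given a deterministic automaton with $N$ states accepting a cofinite unary language $L$, it is coNP-hard to distinguish
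$$\nu(L)\le N^{1/2+\epsilon}\qquad\mbox{from}\qquad\nu(L)\ge N^{1-\epsilon}.$$
Consequently, unless P${}={}$NP, no polynomial time algorithm approximates $\nu(L)$ within a factor $N^\theta$ for any constant $\theta<1/2$.

Proof. Apply the construction to the classes of Lemma 4. Since $4k^2\le N\le6k^2$ and $hk/3=k^2/(36s^3)$, Lemma 6 gives
\begin{equation}
\begin{array}{ll}
\nu(L)\le s\sqrt N&\mbox{if the formula is unsatisfiable,}\\[2pt]
\nu(L)>N/(216s^3)&\mbox{if it is satisfiable.}
\end{array}
\end{equation}
Take $h=s^C$ with $C=\lceil6/\epsilon\rceil$. The construction then takes polynomial time, and $N^\epsilon\ge s^{12}\ge216s^3$. This proves the first assertion. For the second choose $\epsilon$ with $\theta<1/2-2\epsilon$. $\Box$

\medskip
A stronger hypothesis narrows the gap further. Take $h=2^{\lceil\sqrt n\rceil}$ and $s=O(n^4)$. Then $N=2^{\Theta(\sqrt n)}$, and the ratio $\sqrt N/(216s^4)$ in (1) is at least a constant times $\sqrt N/(\log N)^{32}$. So a polynomial time approximation within $\sqrt N/(\log N)^{33}$, for all large $N$, would decide 3-satisfiability in time $2^{O(\sqrt n)}$, contrary to the exponential time hypothesis.

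\section{Approximation with an NP oracle}

The instances of Theorem 7 can be solved with an NP oracle. To obtain harder ones, we let the automaton choose which congruence classes to use.

\medskip
Definition. An instance of succinct set cover is a list $\phi_1,\ldots,\phi_n$ of formulas in 3-disjunctive normal form whose disjunction is a tautology. Its optimum $\tau$ is the least number of the formulas whose disjunction is a tautology.

\medskip
Theorem (Umans \cite{Um}; see also \cite{TUZ}). There is $\eta>0$ such that it is $\Sigma_2^p$-hard to approximate $\tau$ within a factor $S^\eta$, where $S$ is the length of the instance.

\medskip
Lemma 8. From such an instance we can construct in polynomial time classes $r_i\bmod d_i$, $1\le i\le m$, with polynomially bounded moduli, each marked fixed or optional, with the following property. The least number of optional classes which cover the integers together with all the fixed classes is $\tau$.

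Proof. Introduce new variables $u_1,\ldots,u_n$, and assign primes to all variables as in Lemma 4. The fixed classes are those other than $0$ and $1$ modulo each prime, and, for each consistent term of each $\phi_t$, the class on which $u_t=1$ and the term is true. The optional classes are $u_t=0$.

Choose the optional classes with $t\in I$. If the $\phi_t$, $t\in I$, have a tautological disjunction, every assignment outside the chosen classes is in a fixed class. For the converse, consider the assignments in which $u_t=1$ exactly for $t\in I$. $\Box$

\medskip
Take $1\le r_i\le d_i$. Let $s$, polynomial in $S$, be at least $m$, every $d_i$, and a sufficiently large constant. Let $p_1<\cdots<p_s$ be the first $s$ primes above $s$, and let $P$ be their product. Put
$$a=s^2,\qquad D=sp_s,\qquad R=2D+s^2,\qquad h=8sa(2R+3).$$
Let $Q$ be the least odd integer above $6(h+1)(s^4+6D)$, and put
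$$K=4saQ^6,\qquad H=(2R+3)K,\qquad T=K^2.$$
All these numbers except $P$ are polynomial in $s$, while $P>2^s$. Hence $H<T<P$.

We now store six coordinates in an integer, writing
$$[v]=v_1Q^6+v_2Q^5+\cdots+v_6Q.$$
For $1\le i\le m$ and $1\le j\le s$ define
$$z_i=(a,1,0,ia,i,0),\qquad e_{ij}=(1,j,1,i,ij,i),\qquad e'_{ij}=z_i-(a-1)e_{ij}.$$
Both $e_{ij}$ and $e'_{ij}$ have first coordinate $1$. Let $\Pi_{ij}$ be the plane they span, which contains $z_i$. It lies in the space of vectors of the form $(v,iv)$, and for different $i$ these spaces meet only in $0$. For $j\ne j'$ the vectors $(a,1,0),(1,j,1),(1,j',1)$ have determinant $a(j-j')\ne0$. So $\Pi_{ij}\cap\Pi_{ij'}$ is the line spanned by $z_i$.

Let $G(d;x,y)$ be the set of multiples of $d$ from $x$ to $x+y$ inclusive. For fixed $i$, that is, when the $i$th class is marked fixed, put
$$A_i=r_i+\langle G(d_i;[e_{i1}],6D)\rangle.$$
For optional $i$ and $1\le j\le s$ put
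$$A_i=r_i+\langle G(d_i;[z_i]+2aD,2aD)\rangle,$$
$$M_{ij}=B_{ij}+\langle G(d_ip_j;[e_{ij}],6D)\cup G(d_ip_j;[e'_{ij}],6D)\rangle.$$
Here $B_{ij}$ consists of the integers from $1$ to $d_ip_j$ which are congruent to $r_i$ modulo $d_i$ and not divisible by $p_j$. All members of $A_i$ and $M_{ij}$ are congruent to $r_i$ modulo $d_i$, and no member of $M_{ij}$ is divisible by $p_j$. Let $L$ be the union of all these sets with $\{T,T+1,\ldots\}$.

Say that the generators of an optional $A_i$ have level $a$, and all other generators level $1$. A generator of level $\lambda$ is $[v]+f$, where $v_1=\lambda$, the other coordinates of $v$ have absolute value at most $\lambda s^4$, and $0\le f\le6\lambda D$. By the choice of $Q$ it lies strictly between $\lambda Q^6/2$ and $2\lambda Q^6$.

The purpose of the $M_{ij}$ is to supply cheaply the small members of the optional $A_i$.

\medskip
Lemma 9. We have $\nu(L)\le4\tau aQ^6\le K$.

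Proof. We claim that if $i$ is optional, $x\in A_i$, and $p_j$ does not divide $x$, then $x\in M_{ij}$. If $x=r_i$ then $x\in B_{ij}$. Otherwise $x$ is $r_i$ plus a sum of $\ell\ge1$ generators. Take $b\in B_{ij}$ congruent to $x$ modulo $d_ip_j$. Since $b,r_i\le D$, the number $x-b$ is a multiple of $d_ip_j$ between $\ell([z_i]+aD)$ and $\ell([z_i]+5aD)$.

Consider the sums of $\ell(a-1)$ members of $G(d_ip_j;[e_{ij}],6D)$ and $\ell$ members of $G(d_ip_j;[e'_{ij}],6D)$. They include all multiples of $d_ip_j$ between the least and greatest such sums. As $z_i=(a-1)e_{ij}+e'_{ij}$, the least is at most $\ell([z_i]+aD)$ and the greatest is at least $\ell([z_i]+5aD)$. This proves the claim.

Choose $\tau$ optional classes completing a cover. Take their sets $A_i$, the fixed $A_i$, and all $M_{ij}$. By Proposition 2 these contain every integer which is at least $T$. A member of an optional $A_i$ below $T$ is positive and less than $P$, so it is not divisible by some $p_j$, and it lies in $M_{ij}$. Thus the union is $L$.

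We have used $\tau$ sets with generators of level $a$, and at most $s^2=a$ other sets. Proposition 1 gives $\nu(L)\le2\tau aQ^6+2aQ^6$. Finally $1\le\tau\le s$. $\Box$

\medskip
Every integer $x$ is uniquely $[v]+f$ with integers $v_1,\ldots,v_6,f$, where $v_2,\ldots,v_6,f$ have absolute value less than $Q/2$. Write $W(x)=v$. Call $x$ short if $x\in L$ and $x\le H$.

\medskip
Lemma 10. Let $x$ be short.

(a) $W(x)$ lies in some $\Pi_{ij}$. If $x+c$ is also short, then $W(x+c)=W(x)+W(c)$.

(b) If $0\ne W(x)\in\Pi_{ij}$, then $x\equiv r_i\pmod{d_i}$.

(c) If $i$ is optional and $W(x)\in\Pi_{ij}$ is not a multiple of $z_i$, then $p_j$ does not divide $x$.

Proof. Since $H<T$, the number $x$ lies in one of the sets $A_i,M_{ij}$. The generators used to form it have total level at most $2H/Q^6=h$. Adding their expressions $[v]+f$ and the initial term, which is at most $D$, gives an expression for $x$ whose last six digits have absolute value less than $Q/6$. So $W(x)$ is the sum of the vectors of these generators, and lies in a plane. The difference of two such expressions has its last six digits less than $Q/3$ in absolute value. This proves (a).

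By the way the planes intersect, the set containing $x$ must have first index $i$ in case (b), and must be $M_{ij}$ in case (c). $\Box$

\medskip
Now fix an automaton for $L$ with $\nu(L)\le K$ states. By minimality each state lies on a run.

\medskip
Lemma 11. Suppose two cycles, possibly equal, of lengths $c,c'$ both meet a run of length $y\le3K$. Then $W(c),W(c')\ne0$, and one plane $\Pi_{ij}$ contains $W(y),W(c),W(c')$. Moreover $d_i$ divides $c$ and $c'$, and $y\equiv r_i\pmod{d_i}$. If $i$ is optional and $W(c)$ is not a multiple of $z_i$, then $p_j$ divides $c$ and $c'$ but not $y$.

Proof. All numbers $y+uc+u'c'$ with $u,u'\ge0$ are in $L$. If $W(c)=0$, Lemma 10(a) shows that the short numbers $y+uc$ all have the same $W$, and so are within $Q$ of $y$. But the largest exceeds $H-K>y+Q$. Hence $W(c)\ne0$, and likewise $W(c')\ne0$.

For $0\le u,u'\le R$ the number $y+uc+u'c'$ is short, and its vector is
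$$W(y)+uW(c)+u'W(c').$$
A plane which does not contain all of $W(y),W(c),W(c')$ contains this vector for at most $R+1$ pairs $(u,u')$, since these pairs are zeros of a nonzero affine function. There are $(R+1)^2$ pairs and at most $s^2\le R$ planes. So some $\Pi_{ij}$ contains all three vectors.

At most one of the vectors $W(y)+uW(c)$ is zero. By Lemma 10(b), two consecutive numbers $y+uc$ are congruent to $r_i$ modulo $d_i$. This gives the assertions about $d_i$ for $y$ and $c$, and the same argument applies to $c'$.

Finally let $i$ be optional and $W(c)$ not a multiple of $z_i$. For each $u'\le R$, Lemma 10(c) shows that $p_j$ divides $y+uc+u'c'$ for at most one $u\le R$. As $R\ge2p_j$, taking $u'=0$ shows that $p_j$ divides $c$. It follows that $p_j$ divides none of the numbers $y+u'c'$, $0\le u'\le R$. Hence it divides $c'$ and not $y$. $\Box$

\medskip
Theorem 12. There is $\delta>0$ such that, given a deterministic automaton with $N$ states accepting a cofinite unary language $L$, it is $\Sigma_2^p$-hard to approximate $\nu(L)$ within a factor $N^\delta$. In particular the problem of deciding whether $\nu(L)$ is at most a given integer is $\Sigma_2^p$-complete.

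Proof. We show that the language constructed above satisfies
\begin{equation}
\tau aQ^6/2\le\nu(L)\le4\tau aQ^6.
\end{equation}
The upper bound is Lemma 9.

Two states on a common run lie on a run of length at most $3K$, made of three simple paths. So Lemma 11 applies to any two cycles meeting a common run. In particular a cycle of length $c$ has a unique index $i$ such that $W(c)$ lies in some $\Pi_{ij}$. Cycles of different indices have no state in common.

Let $x\ge T$ be a multiple of $P$, and take a run of length $x$. It contains a cycle, say of length $c$ and index $i$. Choose an occurrence of a state $q$ of this cycle in the run. Delete cycles from the parts before and after it until both are simple paths. This leaves a run through $q$ of length $y<2K$. Every deleted cycle meets the original run, so its length is divisible by $d_i$, by Lemma 11. Thus $x\equiv y\equiv r_i\pmod{d_i}$.

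Suppose $i$ is optional. If $W(c)$ were not a multiple of $z_i$, it would lie in a unique $\Pi_{ij}$. By Lemma 11, $p_j$ would divide the length of every deleted cycle but not $y$. This is impossible, since $p_j$ divides $x$. So $W(c)=\lambda z_i$ with $\lambda\ne0$, and the second coordinate shows that $\lambda$ is an integer. As $c>0$ and $|c-\lambda aQ^6|<Q^6/2$, we get $c>aQ^6/2$.

Let $I$ be the set of optional indices arising in this way as $x$ varies. The fixed classes and those in $I$ cover all large multiples of $P$. Since $P$ is prime to every $d_i$, they cover all integers, and so $|I|\ge\tau$. The automaton therefore has $\tau$ disjoint cycles, each with more than $aQ^6/2$ states. This proves (2).

The language $L$ has a deterministic automaton with $N=T+1$ states, which can be constructed in time polynomial in $S$. For small enough $\delta$ we have $8N^\delta<S^\eta$ for all large $S$. So (2) and the theorem of Umans give the first assertion.

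Membership in $\Sigma_2^p$ was noted in \cite{GH}. One guesses an automaton with at most $N$ states, and uses the fact that equivalence of unary automata is in coNP \cite{SM}. $\Box$

\section{Regular expressions and tropical realizations}

Let $\rho(L)$ be the least number of occurrences of the letter in a regular expression for $L$.

\medskip
Definition. A tropical realization of dimension $n$ of a sequence $f(0),f(1),\ldots$ consists of vectors $\alpha,\beta$ of length $n$ and an $n\times n$ matrix $M$, with entries real or $\infty$, such that
$$f(x)=\min_{q_0,\ldots,q_x}\big(\alpha(q_0)+M(q_0,q_1)+\cdots+M(q_{x-1},q_x)+\beta(q_x)\big).$$

See \cite{BGP} for the problem of minimizing the dimension, and its history. We consider sequences which are written out term by term. Let $\mu(L)$ be the least dimension for the sequence equal to $0$ on $L$ and $1$ elsewhere.

\medskip
Proposition 13. We have $\nu(L)\le\mu(L)\le\nu(L)+1$.

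Proof. Given an automaton, put weight $0$ on its arcs, initial states and final states, and $\infty$ elsewhere. Add an isolated state with initial weight $1$, loop weight $0$ and final weight $0$. This realizes the sequence.

For the other inequality we use the standard reweighting by potentials. In a realization delete the states which occur in no sum of finite value. Let $\pi(q)$ be the infimum of the weights of walks ending at $q$, counting $\alpha$ but not $\beta$. It is finite because $f\ge0$. Replace the weights by
$$\alpha(q)-\pi(q),\qquad M(q,q')+\pi(q)-\pi(q'),\qquad\beta(q)+\pi(q).$$
These are nonnegative, and the sums defining $f$ are unchanged. The entries equal to $0$ now form an automaton accepting $L$. $\Box$

\medskip
Theorem 14. Let $\theta<1/2$. Unless P${}={}$NP, neither $\rho(L)$ nor $\mu(L)$ can be approximated in polynomial time within a factor $N^\theta$, where $L$ is a cofinite unary language given by a deterministic automaton with $N$ states.

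Proof. For $\mu$ combine Proposition 13 with Theorem 7. For $\rho$ use the language of Section 3. If the classes cover the integers, it is the union of the $A_i$. Each has an expression with $b_i+g_i+(g_i+d_i)\le4k$ letters, so $\rho(L)\le2s\sqrt N$. In every case $\rho(L)\ge\nu(L)-1$, by the position automaton of an expression \cite{Gl}. Now apply (1) as before. $\Box$

\section{Conclusion}

For a unary language given by a deterministic automaton with $N$ states, the size of a smallest nondeterministic automaton can be approximated within $O(\sqrt N)$ and, unless P${}={}$NP, within no smaller power of $N$. The difficulty is already present when the input is just a list of finitely many missing words. It comes from the nonperiodic initial part of the language, since for purely periodic languages the factor $O(\log N)$ of \cite{Gr} is available. The upper bound NP of \cite{JMR} also fails to extend beyond that case to all unary inputs, unless the polynomial hierarchy collapses.

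\medskip
Open problems:

1. What is the best exponent of approximation in polynomial time with an NP oracle? Our value of $\delta$ is small, and we have not tried to optimize it.

2. Is there a polynomial time algorithm with factor $o(\sqrt N)$? Under the exponential time hypothesis at most a power of $\log N$ can be saved.

\end{document}
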